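\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\overline{\mathcal C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sR}{\mathsf R}
\newcommand{\ii}{\mathrm i}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
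\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Extensions of the Virasoro algebra at central charge $c_{p,q}$]{Almost Simple Extensions of the Virasoro Vertex Operator Algebra at Central Charge $c_{p,q}$ and Characterizations of the Triplet Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For coprime $p,q\geq2$, McRae and Sopin proved that the triplet vertex operator algebra $W_{p,q}$ is determined by its Virasoro decomposition together with the simplicity of one ideal, and that its automorphism group is $\mathrm{PSL}_2(\CC)$. We remove each of the two hypotheses. First, with no assumption on the decomposition, we classify the almost simple extensions of the universal Virasoro algebra in the ind-completion of their category $\cO^0_{c_{p,q}}$, and we compute all their automorphism groups. They are the reductive orbifolds of five algebras: $W_{p,q}$, a lattice algebra, two algebras lying between these, and a fifth algebra whose automorphism group is a Borel subgroup of $\mathrm{PSL}_2(\CC)$. Second, we show that exactly two prime vertex operator algebras have the central charge and character of $W_{p,q}$, namely $W_{p,q}$ and a contraction of it.
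\end{abstract}

\maketitle

\section{Introduction}

Let $p,q\geq2$ be coprime and put $c=c_{p,q}=1-\frac{6(p-q)^2}{pq}$. In a vertex operator algebra (VOA) of central charge $c$, the conformal vector generates either the universal Virasoro algebra $V_c$ or its rational simple quotient $L_c$. The VOAs containing $V_c$ are the candidates for chiral algebras of logarithmic minimal models. The best known is the triplet algebra $W_{p,q}$, and the purpose of this paper is to find the others.

We begin with earlier work. The algebra $W_{p,q}$ was defined in \cite{FGST1} as a subalgebra of the lattice VOA $V_{\sqrt{2pq}\ZZ}$, and it was shown to be $C_2$-cofinite in \cite{AM,TW}. Write $\cS_n$ for the simple Virasoro module of lowest weight $(np-1)(nq-1)$, $n\geq1$. The maximal ideal of $V_c$ is $\cS_1$, and
\begin{equation}\label{eq:W}
W_{p,q}\cong V_c\oplus\bigoplus_{n\geq2}(2n-1)\cdot\cS_n .
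\end{equation}
The main theorem of McRae and Sopin \cite[Theorem 4.6]{MS2} says that \eqref{eq:W} carries a unique VOA structure for which $\bigoplus_{n\geq1}(2n-1)\cdot\cS_n$ is a simple ideal, and that its automorphism group is $G=\mathrm{PSL}_2(\CC)$. The $\mathfrak{sl}_2$-symmetry has since been studied through derivations by Nakano \cite{Na2}. McRae and Sopin also introduced a subcategory $\cO_c^0$ of the category $\cO_c$ of $C_1$-cofinite $V_c$-modules, and proposed it as the right setting for logarithmic minimal models. At central charge $1$, extensions of the Virasoro algebra have been classified under unitarity or rationality hypotheses; see most recently \cite{CGG,GR}. Neither kind of hypothesis is available for VOAs containing $V_c$, and we know of no earlier classification of these.

Call a VOA \emph{prime} if the product of any two non-zero ideals is non-zero, and \emph{almost simple} if it is prime and has a simple ideal. Simple VOAs are almost simple, and so is any VOA satisfying the hypotheses of \cite[Theorem 4.6]{MS2}.

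Our main result, Theorem \ref{thm:main}, drops the decomposition \eqref{eq:W}. For proper subspaces $b_1,b_2\subsetneq\CC^2$, we construct an extension $W(b_1,b_2)$ of $W_{p,q}$ whose automorphism group is the stabilizer of $(b_1,b_2)$ in $G$. Up to isomorphism there are five of these:
\[
W(0,0)=W_{p,q},\qquad W(b,0),\qquad W(0,b),\qquad W(b,b')=V_{\sqrt{2pq}\ZZ},\qquad W(b,b),
\]
where $b\neq b'$ are lines. We have not found the last one in the literature. We prove that every almost simple VOA in $\Ind(\cO_c^0)$ containing $V_c$ is an orbifold $W(b_1,b_2)^H$ by a reductive group $H$. The triple $(H,b_1,b_2)$ is unique up to conjugacy, and it determines the automorphism group explicitly. The theorem of McRae and Sopin is the case $(1,0,0)$.

Our second result, Theorem \ref{thm:char}, drops the simple ideal and retains only the character of \eqref{eq:W}. Exactly two prime VOAs of central charge $c$ have this character, and $W_{p,q}$ is the only one of them that is $C_2$-cofinite.

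The method of \cite{MS2} applies to algebras built from the modules $\cS_n$, so the problem is to control all other Virasoro modules. In Section \ref{sec:functor}, we use the functors of McRae and Yang \cite{MY} (see also \cite{Xu}) to pass to a product of two quantum groups at roots of unity. A relation of this kind was predicted in \cite{FGST2}, and we prove the form of it that we need. In Section \ref{sec:quantum}, we show that a prime commutative algebra on the quantum group side is a domain. The argument adapts the use of normal elements in the work of Joseph \cite{Jo} and Gorelik \cite{Go} on quantized coordinate rings. If the twist is trivial, it follows that the algebra is graded by $\ZZ/p\times\ZZ/q$, with its socle in degree zero. Section \ref{sec:class} deduces the classification, and Section \ref{sec:char} treats the character.

We have not been able to replace $\cO_c^0$ by $\cO_c$ in Theorem \ref{thm:main}. Theorem \ref{thm:socle}, Corollary \ref{cor:ss} and Theorem \ref{thm:char} make no assumption involving $\cO_c^0$.

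\section{Virasoro modules and a pair of quantum groups}\label{sec:functor}

Let $\cV_h$ be the Verma module of lowest weight $h$, and $\cL_{r,s}$ the simple module of lowest weight
\[
h_{r,s}=\frac{(qr-ps)^2-(q-p)^2}{4pq},
\]
so that $\cS_n=\cL_{2np-1,1}$. The category $\cO_c$ consists of the finite-length modules with composition factors $\cL_{r,s}$, $r,s\geq1$. Let $\cC=\Ind(\cO_c)$ be the category of unions of such modules. It is braided monoidal with unit $V_c$ and twist $\theta=e^{2\pi\ii L_0}$, and its tensor product $\boxtimes$ preserves colimits \cite{CJORY,CMY}. A VOA in $\cC$ is the same as a commutative algebra with $\theta=\mathrm{Id}$ whose weight spaces are finite-dimensional and bounded below \cite{HKL,CMY}. We use the following known facts.

\begin{enumerate}
\item[(F1)] \cite{IK} The maximal submodule of the Verma cover of $\cS_n$ is generated by singular vectors of weights $n(npq\pm(p-q))$. These weights differ from $0$ and from the lowest weight of every $\cS_m$. The Verma submodules $\cV_1$ and $\cV_{(p-1)(q-1)}$ of $\cV_0$ have the same maximal submodule. The composition factors of $\cV_0$ form a block, which contains all $\cS_n$ and whose only simple $L_c$-module is $\cL_{1,1}$.

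\item[(F2)] \cite[Section 2.3]{MS1} Each Fock module of lowest weight $h_{r,s}$ is a union of Kac modules $\cK_{r',s'}$. For $m\geq0$ and $1\leq r<p$, the composition factors of $\cK_{mp+r,1}$ are $\cL_{mp+r,1}$ and $\cL_{(m+2)p-r,1}$. Those of $\cK_{p-1,q-1}$ have lowest weights $0$ and $1$. Also $\cK_{1,1}=V_c$, and $\cK_{p,q}$ is simple and is not an $L_c$-module.

\item[(F3)] \cite{MS1} The module $\cK_{r,s}$ is rigid and self-dual for $r\leq p$, $s\leq q$. We have $\cK_{r,1}\boxtimes\cK_{1,s}\cong\cK_{r,s}$. The product $\cK_{2,1}\boxtimes\cK_{r,1}$ is an extension of $\cK_{r+1,1}$ by $\cK_{r-1,1}$, split if $p\nmid r$, and symmetrically for $\cK_{1,2}$. Every simple object is a quotient of a product of copies of $\cK_{2,1}$ and $\cK_{1,2}$. For any $M$, $\cL_{1,1}\boxtimes M$ is an $L_c$-module.

\item[(F4)] \cite[Section 3]{MS2} Put $\cL_0=V_c'$ and $\cL_n=\cL_{(n+2)p-1,1}$ for $n\geq1$. The direct sums of these modules form a tensor category with unit $\cL_0$. It is equivalent to $\operatorname{Rep}\mathrm{SL}_2$, possibly with the associativity twisted by the sign $(-1)^{n_1n_2n_3}$. Its even part is braided equivalent to $\operatorname{Rep}G$.

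\item[(F5)] \cite[Section 5]{MS2} By definition, $\cO_c^0$ consists of the $M$ in $\cO_c$ such that $W_{p,q}\boxtimes M$ is an untwisted grading-restricted generalized $W_{p,q}$-module. It contains all Kac modules and simple modules, and it is closed under $\boxtimes$, finite sums and subquotients.

\item[(F6)] \cite{TW}, \cite[Section 3]{Na1} Exactly one simple $W_{p,q}$-module has a vector of weight $h_{p,q}$. It is semisimple as a Virasoro module, and it forms a semisimple block of the category of $W_{p,q}$-modules.
\end{enumerate}

\begin{Lemma}\label{lem:St}
An object $M$ of $\cC$ is an $L_c$-module if and only if $\cK_{p,q}\boxtimes M=0$.
\end{Lemma}

\begin{proof}
The product $\cL_{1,1}\boxtimes\cK_{p,q}$ is an $L_c$-module and a quotient of $\cK_{p,q}$, so it is zero. If $M$ is an $L_c$-module, then $M\cong\cL_{1,1}\boxtimes M$, and hence $\cK_{p,q}\boxtimes M=0$. Conversely, the image of the evaluation $\cK_{p,q}\boxtimes\cK_{p,q}\to V_c$ contains $\cS_1$. So if $\cK_{p,q}\boxtimes M=0$, then $\cS_1$ acts by zero on $M$.
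\end{proof}

Thus the $L_c$-modules form a localizing subcategory of $\cC$. Let $\bC$ be the Serre quotient. A morphism becomes invertible in $\bC$ exactly when it does so after tensoring with $\cK_{p,q}$, so the braided monoidal structure descends to $\bC$. The functor $\cK_{p,q}\boxtimes-$ is exact and faithful on $\bC$, since there the evaluation is surjective. We keep the same names for modules and their images, and we note that $V_c\cong\cS_1\cong\cL_0$ in $\bC$. Let $\cD\subseteq\bC$ be the full subcategory given by the objects of $\Ind(\cO_c^0)$, and let $\cE\subseteq\cD$ consist of the direct sums of the $\cL_n$.

Put $\zeta_1=e^{\pi\ii q/p}$ and $\zeta_2=e^{\pi\ii p/q}$. Let $U=U_{\zeta_1}(\mathfrak{sl}_2)\otimes U_{\zeta_2}(\mathfrak{sl}_2)$ be the product of Lusztig's quantum groups \cite{Lu}, with coproducts
\[
E_i\mapsto E_i\otimes K_i+1\otimes E_i,\qquad F_i\mapsto F_i\otimes1+K_i^{-1}\otimes F_i .
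\]
We have $E_1^p=F_1^p=E_2^q=F_2^q=0$. Let $\cQ$ be the category of locally finite $\ZZ^2$-graded weight modules, with simple objects $L(m,n)$. We recall some standard facts.
\begin{itemize}
\item The module $\mathrm{St}=L(p-1,q-1)$ is projective and injective. The indecomposable projectives are the summands of the modules $\mathrm{St}\otimes T$ with $T$ tilting, and they are also the indecomposable injectives. A given simple module occurs in only finitely many of them.
\item The joint kernel $M^u$ of $E_1,E_2,F_1,F_2$ in a module $M$ is a submodule. The modules with $M=M^u$ form a semisimple tensor subcategory $\cF$, with simple objects $L(ap,bq)$.
\end{itemize}

For weights $\lambda=(m,n)$ and $\mu=(m',n')$, set
\[
k(\lambda)=qm-pn,\qquad \beta(\lambda,\mu)=\exp\pi\ii\Big(\frac{qmm'}{2p}+\frac{pnn'}{2q}+mn'\Big).
\]
We give $\cQ$ the product of the two standard braidings, multiplied by the sign $(-1)^{mn'}$. Its Cartan part is then $\beta$, and
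\begin{equation}\label{eq:beta}
\beta(\lambda,\lambda)=e^{\pi\ii k(\lambda)^2/2pq},\qquad \beta(\lambda,\mu)\beta(\mu,\lambda)=e^{\pi\ii k(\lambda)k(\mu)/pq}.
\end{equation}
We give $\cQ$ the standard twist multiplied by $(-1)^{mn+m+n}$. On a highest weight vector of weight $\lambda$, or a lowest weight vector of weight $-\lambda$, it acts by
\begin{equation}\label{eq:twist}
e^{2\pi\ii h_{m+1,n+1}}=\beta(\lambda,\lambda)\,e^{\pi\ii(q-p)k(\lambda)/pq}.
\end{equation}

By \cite[Theorems 6.6 and 7.15]{MY}, there are braided monoidal functors from the tilting modules of the two factors of $U$ to $\cO_c$, sending the standard modules to $\cK_{2,1}$ and $\cK_{1,2}$. The relevant braidings are the ones chosen above, because the self-braiding of $\cK_{2,1}$ acts on the quotient $\cK_{3,1}$ by $e^{\pi\ii(h_{3,1}-2h_{2,1})}=e^{\pi\ii q/2p}$, and symmetrically for $\cK_{1,2}$. The double braiding of $\cK_{2,1}$ with $\cK_{1,2}$ is $e^{2\pi\ii(h_{2,2}-h_{2,1}-h_{1,2})}=-1$, which accounts for the sign $(-1)^{mn'}$. So the tensor product of the two functors is a braided monoidal functor $\Phi_0$ from tilting $U$-modules to $\cO_c^0$. It preserves twists, since it does so on the two generators. By (F3) and the Krull--Schmidt theorem,
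\begin{equation}\label{eq:Kac}
\Phi_0(L(m,n))\cong\cK_{m+1,n+1}\qquad(0\leq m<p,\ 0\leq n<q).
\end{equation}

\begin{Proposition}\label{prop:functor}
The functor $\Phi_0$ extends to an exact, colimit-preserving, braided monoidal functor $\Phi\colon\cQ\to\cD\subseteq\bC$ that preserves twists. Let $\Psi\colon\bC\to\cQ$ be its right adjoint. Then:
\begin{enumerate}
\item $\Phi(L(ap,bq))\cong\cL_a\boxtimes\cL_b$.
\item $\Hom(P,\Psi(M))=\Hom_\cC(\Phi_0(P),M)$ for finite-dimensional projective $P$ and $M$ in $\cC$. The functor $\Psi$ preserves direct sums, and $\Psi(M)\neq0$ if $M\neq0$ in $\bC$.
\item $\Psi$ is exact on $\cD$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use the splitting argument familiar from abelian envelopes \cite{BEO}. Let $\Phi$ be the colimit-preserving extension of the restriction of $\Phi_0$ to projectives. Both tensor products preserve colimits. So there are natural isomorphisms $\Phi(M)\boxtimes\Phi(N)\cong\Phi(M\otimes N)$, compatible with associativity and braiding, and $\Phi$ preserves twists. Every exact sequence in $\cQ$ splits after tensoring with $\mathrm{St}$, and tensoring with $\Phi(\mathrm{St})=\cK_{p,q}$ is exact and faithful. Hence $\Phi$ is exact. For the same reason, the natural map $\Phi(T)\to\Phi_0(T)$ is an isomorphism for each tilting module $T$, including the unit.

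(1) By (F3), $\Phi$ sends the class of the Weyl module $\Delta(m,0)$ to $[\cK_{m+1,1}]$ in the Grothendieck group. Comparing characters gives, for $a\geq1$,
\[
[L(ap,0)]-[L((a-2)p,0)]=[\Delta(ap,0)]-[\Delta(ap-2,0)],
\]
where $L(-p,0)=0$. By (F2), the right side maps to $[\cL_{(a+2)p-1,1}]-[\cL_{ap-1,1}]$. Since $\cL_{p-1,1}=0$ in $\bC$, induction gives $\Phi(L(ap,0))\cong\cL_a$. By symmetry, $\Phi(L(0,bq))\cong\cL_{1,(b+2)q-1}\cong\cL_b$.

(2) We have $\Hom_\cC(\Phi_0(P),M)=\Hom_\cC(V_c,\Phi_0(P^*)\boxtimes M)$. The functor $\Phi_0(P^*)\boxtimes-$ is exact and kills $L_c$-modules. So this Hom space does not change on passing to $\bC$, which gives the formula. It implies that $\Psi$ preserves direct sums. Finally, a non-zero object of $\bC$ has a simple subobject, and by (F3) this is a quotient of an object in the image of $\Phi$.

(3) Let $M$ be in $\cO_c^0$. It is a Virasoro summand of $W_{p,q}\boxtimes M$. By (F6), each vector of generalized weight $h_{p,q}$ in $M$ therefore lies in a semisimple submodule. Since $h_{p,q}$ is the least of all the $h_{r,s}$, the space $\Hom(\cK_{p,q},M)$ is this generalized weight space, and so it is exact in $M$. Hence $\Hom(\cK_{p,q}\boxtimes\Phi_0(T),-)$ is exact on $\Ind(\cO_c^0)$ for each tilting module $T$. Now apply (2).
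\end{proof}

We will also use the following consequence of the Barr--Beck theorem and the projection formula (compare \cite[Proposition 6.1]{BN}).

\begin{enumerate}
\item[(M)] Let $\Phi$ be a colimit-preserving braided monoidal functor between Grothendieck categories whose tensor products preserve colimits, and suppose that the source is generated by rigid objects. If the right adjoint $\Psi$ is exact and faithful and preserves direct sums, then $\Psi$ is a braided equivalence onto the category of $\Psi(\mathbf 1)$-modules, and $\Psi\Phi(M)\cong\Psi(\mathbf1)\otimes M$.
\end{enumerate}

\section{Commutative algebras for the quantum groups}\label{sec:quantum}

A non-zero commutative algebra in a braided category is \emph{prime} if the product of any two non-zero subobjects is non-zero. It is enough to check this for ideals, so simple algebras are prime. Unless we say otherwise, ideals and submodules are subobjects.

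For $n=(n_1,n_2)\in\ZZ_{\geq0}^2$, write $E^{(n)}=E_1^{(n_1)}E_2^{(n_2)}$, and similarly $F^{(n)}$. The symbol $*$ stands for a non-zero scalar depending only on the weights and indices involved. If $x$ and $y$ have weights $\lambda$ and $\mu$ in a commutative algebra in $\cQ$, then
\begin{gather}
E^{(n)}(xy)=\sum_{a+b=n}*\,(E^{(a)}x)(E^{(b)}y),\qquad F^{(n)}(xy)=\sum_{a+b=n}*\,(F^{(a)}x)(F^{(b)}y),\label{eq:Leib}\\
xy=\beta(\lambda,\mu)\,yx+\sum_{n\neq0,\ n_1<p,\ n_2<q}*\,(F^{(n)}y)(E^{(n)}x).\label{eq:comm}
\end{gather}

\begin{Proposition}\label{prop:domain}
A prime commutative algebra $B$ in $\cQ$ has no zero divisors.
\end{Proposition}

\begin{proof}
Order $\ZZ^2$ lexicographically. It suffices to show that $xy\neq0$ for non-zero weight vectors $x$ and $y$. Choose $m$ and $n$ maximal with $E^{(m)}x\neq0$ and $E^{(n)}y\neq0$. These are highest weight vectors, and their product is $*E^{(m+n)}(xy)$. So we may assume that $x$ and $y$ are highest weight vectors.

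No power of the finite-dimensional subobject $V=(Ux)(Uy)$ is zero. By Zorn's lemma, the underlying ring of $B$ has an ideal $\mathfrak p$ maximal among those containing no power of $V$. This ideal is prime, and it contains neither $Ux$ nor $Uy$. Now choose $m$ and $n$ minimal such that $x'=F^{(m)}x$ and $y'=F^{(n)}y$ are not in $\mathfrak p$.

For $a\neq0$, the vector $E^{(a)}x'$ is zero or a multiple of $F^{(m-a)}x$, so it lies in $\mathfrak p$. Thus $x'B\subseteq Bx'+\mathfrak p$ by \eqref{eq:comm}. If $x'y'$ were in $\mathfrak p$, then $x'By'\subseteq\mathfrak p$, which is impossible as $\mathfrak p$ is prime. By \eqref{eq:Leib}, $F^{(m+n)}(xy)\equiv*x'y'\not\equiv0$ modulo $\mathfrak p$. Hence $xy\neq0$.
\end{proof}

For the rest of this section, $B$ is a prime commutative algebra in $\cQ$ with trivial twist. For $0\leq i<p$ and $0\leq j<q$, let $B_{ij}$ be the sum of the weight spaces of $B$ with
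\[
k(\lambda)\equiv-2qi+2pj\pmod{2pq}.
\]
These $pq$ residues are distinct, since $p$ and $q$ are coprime. Put $R=B_{00}$.

\begin{Proposition}\label{prop:grading}
The algebra $B$ has the following properties.
\begin{enumerate}
\item $B=\bigoplus B_{ij}$, and $R=B^u$ is the socle of $B$. It is a direct sum of modules $L(ap,bq)$ with $a\equiv b\pmod 2$.
\item The map $E_1^iE_2^j\colon B_{ij}\to R$ is injective. So is $F_1^{i'}F_2^{j'}\colon B_{ij}\to R$, where $i'$ and $j'$ are the least residues of $-i$ modulo $p$ and $-j$ modulo $q$.
\item $E_2$ and $F_2$ kill $B^{(1)}=\bigoplus_iB_{i0}$, while $E_1$ and $F_1$ kill $B^{(2)}=\bigoplus_jB_{0j}$. Both are subalgebras in $\cQ$.
\item $\mathfrak aB\cap R=\mathfrak a$ for each ideal $\mathfrak a$ of $R$. The algebra $B$ is simple if and only if $R$ is.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $x\neq0$ have weight $\lambda$ and be killed by $E_1$ and $E_2$. We claim that $2pq$ divides $k=k(\lambda)$. The operators $E_1^{(p)}$ and $E_2^{(q)}$ commute with $E_1$ and $E_2$ and do not change $k$ modulo $2pq$. So we may assume that $x$ is a highest weight vector. Then $x^2=\beta(\lambda,\lambda)x^2$ by \eqref{eq:comm}, and $x^2\neq0$ by Proposition \ref{prop:domain}. Since the twist is trivial, \eqref{eq:beta} and \eqref{eq:twist} give
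\[
4pq\mid k^2,\qquad 2pq\mid(q-p)k .
\]
The second condition gives $k=pql$ with $l\in\ZZ$. If $l$ were odd, both $pq$ and $q-p$ would be even, contrary to coprimality. This proves the claim. The same proof applies to vectors killed by $F_1$ and $F_2$.

Now let $z\neq0$ be any weight vector, and let $(i,j)$ be maximal in the product order subject to $E_1^iE_2^jz\neq0$. Then $i<p$, $j<q$, and $z\in B_{ij}$ by the claim. So the maximal pair is unique, and it is determined by the weight of $z$. This gives the decomposition and the assertions about $E_1$ and $E_2$ in (2) and (3). The assertions about $F_1$ and $F_2$ follow in the same way.

Consequently $R=B^u$, which is semisimple and meets every non-zero subobject. Its weights $(ap,bq)$ satisfy $2pq\mid pq(a-b)$. This proves (1). The remaining generators $E_1^{(p)}$, $F_1^{(p)}$, $E_2^{(q)}$, $F_2^{(q)}$ of $U$ preserve each $B_{ij}$, which completes (3). Finally, the $B_{ij}$ form a $\ZZ/p\times\ZZ/q$-grading of the ring $B$, so $\mathfrak aB\cap R=\mathfrak a$. As every non-zero ideal of $B$ meets $R$, this gives (4).
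\end{proof}

We next define invariants that recover $B$ from $R$. The Weyl module $\Delta(p,0)$ has a basis $v_0,\dots,v_p$ with
\[
E_1v_j=[p-j+1]v_{j-1},\qquad F_1v_j=[j+1]v_{j+1}.
\]
Its simple quotient $D_1=L(p,0)$ has basis $\bar v_0,\bar v_p$. Let $\cJ_1$ be the image of
\[
(B\otimes\Delta(p,0))^u\longrightarrow(B\otimes D_1)^u=R\otimes D_1 .
\]
It is an $R$-submodule of $R\otimes D_1$. Define $D_2=L(0,q)$ and $\cJ_2\subseteq R\otimes D_2$ symmetrically.

\begin{Lemma}\label{lem:J}
The weight vectors of $\cJ_1$ are the vectors
\[
*F_1y\otimes\bar v_0+*E_1^{p-1}y\otimes\bar v_p,
\]
where $y$ is a weight vector of $B_{p-1,0}$. In particular, $\cJ_1\neq R\otimes D_1$. Moreover, $\cJ_1=0$ if and only if $B_{ij}=0$ for all $i>0$.
\end{Lemma}

\begin{proof}
A weight vector $z=\sum z_j\otimes v_j$ is killed by $E_1$ and $F_1$ exactly when
\[
E_1z_j=*[p-j]z_{j+1},\qquad F_1z_j=*[j]z_{j-1}\qquad(0\leq j\leq p).
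\]
Here $[j]\neq0$ for $0<j<p$, and $[0]=[p]=0$. So if $z$ is invariant, then $z_0=*F_1z_1$ and $z_p=*E_1^{p-1}z_1$. If its image in $R\otimes D_1$ is non-zero, comparing weights shows that $z_1\in B_{p-1,0}$.

Conversely, let $z_1\in B_{p-1,0}$ be a weight vector. Define $z_2,\dots,z_p$ by the first set of equations, and define $z_0\in R$ by the second equation with $j=1$. Then $E_1z=E_2z=F_2z=0$. The first component of the weight of $z$ is divisible by $p$, so $E_1F_1z=0$. The coefficients of $v_0$ and $v_1$ in $F_1z$ vanish by construction. The first set of equations, applied to $F_1z$, now gives $F_1z=0$.

By Proposition \ref{prop:grading}(2), both coefficients in the statement are non-zero when $y\neq0$. So $1\otimes\bar v_0\notin\cJ_1$. Finally, if $B_{ij}\neq0$ for some $i>0$, then applying $E_1^{i-1}E_2^j$ gives $B_{10}\neq0$. Hence $B_{p-1,0}\neq0$, because $B$ is a domain.
\end{proof}

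\begin{Proposition}\label{prop:unique}
Let $B$ and $B'$ be simple commutative algebras in $\cQ$ with trivial twist. Every algebra isomorphism $\phi\colon R\to R'$ in $\cQ$ that carries $\cJ_i$ onto $\cJ_i'$ for $i=1,2$ extends uniquely to an algebra isomorphism $B\to B'$ in $\cQ$.
\end{Proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:grading}(2).

By \eqref{eq:comm}, the weight vectors of $R$ commute up to scalars with all weight vectors of the domain $B$. Inverting the non-zero ones gives a graded division ring $K$ and a ring $B_K\supseteq K$. The operators $E_i$ and $F_i$ extend to $B_K$ by the Leibniz rule. Formula \eqref{eq:comm} and Proposition \ref{prop:grading}(2) remain valid, so each $(B_K)_{ij}$ has rank at most one over $K$.

If $\cJ_1\neq0$, let $x_1\in(B_K)_{10}$ be the unique element with $E_1x_1=1$. It has weight $(-2,0)$. If $\cJ_1=0$, put $x_1=0$. Define $x_2$ symmetrically. The non-zero monomials $x_1^ix_2^j$ with $i<p$ and $j<q$ form a $K$-basis of $B_K$. By \eqref{eq:comm}, $x_1$ and $x_2$ commute with each other and with the weight vectors of $K$, up to values of $\beta$.

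If $x_1\neq0$, then \eqref{eq:comm} for the product $x_1x_1$ reads
\[
x_1^2=\zeta_1^2x_1^2+(\zeta_1-\zeta_1^{-1})F_1x_1,\qquad\text{that is,}\qquad F_1x_1=-\zeta_1x_1^2 .
\]
The Leibniz rule now gives $E_1^{p-1}(x_1^{p-1})=*1$ and $F_1(x_1^{p-1})=*x_1^p$. By Lemma \ref{lem:J}, each weight vector of $\cJ_1$ has the form
\[
*rx_1^p\otimes\bar v_0+*r\otimes\bar v_p\qquad(r\in R).
\]
So $\cJ_1$ determines $x_1^p\in K$, and likewise $\cJ_2$ determines $x_2^q$. We have now described the ring $B_K$ and its operators $E_i,F_i$ in terms of $(R,\cJ_1,\cJ_2)$ alone. Therefore $\phi$ extends to a graded ring isomorphism $\psi\colon B_K\to B'_{K'}$ commuting with the $E_i$ and $F_i$.

Put $B''=B\cap\psi^{-1}(B')$, and let $y\in B''\cap B_{ij}$. The vectors $\psi(E_1^{(p)}y)$ and $E_1^{(p)}\psi(y)$ lie in $(B'_{K'})_{ij}$. They have the same image under the injective map $E_1^iE_2^j$, because $\phi$ is $U$-linear. So they are equal. The same argument applies to $E_2^{(q)}$ and, using powers of $F_1$ and $F_2$, to $F_1^{(p)}$ and $F_2^{(q)}$. Thus $B''$ is a subobject on which $\psi$ is $U$-linear.

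For a finite-dimensional subobject $V\subseteq B$, the set $\{r\in R\mid rV\subseteq B''\}$ is a $U$-stable ideal of $R$. It is non-zero, as one sees by clearing denominators. Since $R$ is simple, it contains $1$. Hence $\psi(B)\subseteq B'$, and equality follows by symmetry.
\end{proof}

\section{Almost simple vertex operator algebras}\label{sec:class}

Let $A$ be a prime VOA in $\cC$ containing $V_c$. Then $A$ has no non-zero $L_c$-submodule, because such a submodule has zero product with $\cS_1$. Hence the image $\bar A$ of $A$ in $\bC$ is prime.

\begin{Theorem}\label{thm:socle}
Let $\bar A$ be a prime commutative algebra in $\bC$ with trivial twist. Then $\Psi(\bar A)$ is a prime commutative algebra with trivial twist, and $\Soc\bar A$ is a direct sum of modules $\cS_n$. In particular, in any prime VOA in $\Ind(\cO_c)$ containing $V_c$, every simple Virasoro submodule is isomorphic to some $\cS_n$.
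\end{Theorem}

\begin{proof}
The right adjoint of a braided monoidal functor is lax braided monoidal. So $B=\Psi(\bar A)$ is a commutative algebra, and the counit $\Phi(B)\to\bar A$ is an algebra map. The twist of $B$ is trivial by adjunction. If $M,N\subseteq B$ are non-zero, then $\Phi(M)$ and $\Phi(N)$ have non-zero images in $\bar A$. The product of these images is the image of $\Phi(MN)$, so $MN\neq0$.

Let $N\subseteq\bar A$ be simple. By Propositions \ref{prop:functor}(2) and \ref{prop:grading}(1), $\Psi(N)$ contains some $L(ap,bq)$ with $a\equiv b\pmod 2$. So $N$ is a quotient of $\cL_a\boxtimes\cL_b$. By (F4), this is a direct sum of modules $\cL_{2n-2}\cong\cS_n$.
\end{proof}

\begin{Lemma}\label{lem:equiv}
The algebra $\cZ=\Psi(V_c)$ lies in $\cF$. The functor $\Psi$ is a braided equivalence from $\cD$ to the category of $\cZ$-modules in $\cQ$, and it identifies $\cE$ with the $\cZ$-modules in $\cF$.
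\end{Lemma}

\begin{proof}
By Proposition \ref{prop:functor}, (M) applies to $\Phi\colon\cQ\to\cD$. It also applies to the restriction $\cF\to\cE$, whose right adjoint is $\Psi(-)^u$. So it suffices to show that $\cZ=\cZ^u$.

The unit of $\bC$ is simple, so $\cZ$ is prime with trivial twist by Theorem \ref{thm:socle}. By (M), the $\cZ^u$-module $\cZ^u\otimes D_i$ corresponds to $\Phi(D_i)\cong\cL_1$, and is therefore simple. Its proper submodule $\cJ_i$ must be zero. Now Lemma \ref{lem:J} gives $\cZ=\cZ^u$.
\end{proof}

Let $\bar A$ be a prime commutative algebra in $\cD$ with trivial twist, and put $B=\Psi(\bar A)$. By Theorem \ref{thm:socle} and (F4), $\Soc\bar A$ is an ordinary commutative algebra $\sR$ with a rational action of $G$. By Lemma \ref{lem:equiv}, $\Psi(\Soc\bar A)=R$, and the ideals of $R$ correspond to the $G$-stable ideals of $\sR$. The ring $\sR$ is a domain, by the proof of Proposition \ref{prop:domain} with $G$ in place of $U$.

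Call a $\cZ$-algebra $B$ in $\cQ$ \emph{admissible} if it is simple and commutative, has trivial twist, and has countable dimension. In this case $\sR$ is $G$-simple by Proposition \ref{prop:grading}(4). It follows that
\begin{equation}\label{eq:GH}
\sR\cong\CC[G/H]\quad\text{for a closed reductive subgroup }H\subseteq G .
\end{equation}
This is known (see \cite{Ma}), and we recall the argument. Since $\sR$ has countable dimension, there is a homomorphism $\sR\to\CC$, and by simplicity it induces an embedding $\sR\subseteq\CC[G]$. Let $H$ be the group of right translations fixing $\sR$. For a large finitely generated $G$-subalgebra $\sR_0$, the space $G/H$ is the dense orbit in $\operatorname{Spec}\sR_0$. The ideal of its complement generates the unit ideal in $\sR$, and hence in each sufficiently large finitely generated $G$-subalgebra $\sR_1$. So $\operatorname{Spec}\sR_1$ retracts equivariantly onto its dense orbit $G/H$, and therefore equals it. Finally, $H$ is reductive by Matsushima's criterion \cite{PV}.

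Fix isomorphisms $\Phi(D_1)\cong\cL_1\cong\Phi(D_2)$. The sign in (F4) is trivial when one of its arguments is even. So the $R$-submodules of $R\otimes D_i$ correspond to the $\mathrm{SL}_2$-stable $\sR$-submodules of $\sR\otimes\CC^2$. These correspond in turn to the $H$-stable subspaces $b\subseteq\CC^2$: the submodule attached to $b$ consists of the functions $f\colon G/H\to\CC^2$ with $f(gH)\in gb$. By Lemma \ref{lem:J}, $\cJ_i$ thus defines a proper $H$-stable subspace $b_i\subsetneq\CC^2$. We call $(H,b_1,b_2)$ the \emph{type} of $B$. It is well defined up to conjugation by $G$.

\begin{Lemma}\label{lem:lift}
The functor $\Psi$ is an equivalence from the groupoid of almost simple VOAs in $\Ind(\cO_c^0)$ containing $V_c$ to the groupoid of admissible algebras. Each such VOA is non-negatively graded, with weight zero space $\CC\mathbf1$.
\end{Lemma}

\begin{proof}
Let $A$ be such a VOA. Since $A$ is prime, its simple ideal $I$ is contained in every non-zero ideal. By Proposition \ref{prop:functor}(2), $B=\Psi(A)$ has countable dimension. If $\mathfrak a$ is a non-zero ideal of $R$, then $\mathfrak aB$ comes from an ideal of $A$ by Lemma \ref{lem:equiv}. Therefore
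\[
\mathfrak a=\mathfrak aB\cap R\supseteq\Psi(I)\cap R\neq0 .
\]
So the domain $\sR$ has a smallest non-zero $G$-stable ideal. This ideal is finitely generated and equals its own square, so it is $\sR$ by Nakayama's lemma. By Proposition \ref{prop:grading}(4), $B$ is admissible.

Conversely, let $B$ be admissible, with corresponding algebra $\bar A$ in $\cD$. The quotient functor $\cC\to\bC$ has a fully faithful right adjoint \cite{Ga}, which is lax braided monoidal. Let $\widehat A$ be the image of $\bar A$ under this adjoint. It is a commutative algebra in $\cC$ with trivial twist and no non-zero $L_c$-submodule. It contains $V_c$, and its image in $\bC$ is $\bar A$. By Theorem \ref{thm:socle}, its socle is a sum of modules $\cS_n$. So by (F1) it lies in the block of $\cV_0$, and its weights are non-negative integers.

We claim that $\widehat A_0=\CC\mathbf1$. The module $\Psi(\widehat A/\Soc\widehat A)=B/R$ has no weight with $2pq\mid k(\lambda)$, whereas $\Psi(\cS_n)$ has such weights. So no $\cS_n$ is a composition factor of $\widehat A/\Soc\widehat A$. A vector $v\in\widehat A_0$ generates a quotient of $\cV_0$. In this quotient, the image of $\cV_{(p-1)(q-1)}$ lies in the socle, so it is zero or simple. By (F1), the image of $\cV_1$ is then zero or simple as well. It cannot be simple, because no $\cS_n$ has lowest weight $1$. So $L_{-1}v=0$, and
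\[
\widehat A_0=\Hom_\cC(V_c,\widehat A)=\Hom_{\bC}(V_c,\bar A)=\sR^G=\CC .
\]
The only simple $L_c$-module in the block is $\cL_{1,1}$, so the claim has the following consequence:
\begin{equation}\label{eq:sat}
\text{if $\mathbf1\in M\subseteq\widehat A$ and $\widehat A/M$ is an $L_c$-module, then $M=\widehat A$.}
\end{equation}

By \eqref{eq:GH}, $R$ has finite multiplicities. Hence so does its injective hull, which contains $B$. Since $\Psi$ is exact and faithful on $\cD$, the object $\bar A$ has finite multiplicities. Together with $\dim\widehat A_0=1$, this shows that $\widehat A$ has finite-dimensional weight spaces. So it is a VOA.

Apply \eqref{eq:sat} to the sum of $V_c$ and the images of all maps $\Phi_0(P)\to\widehat A$ with $P$ projective. This shows that $\widehat A$ lies in $\Ind(\cO_c^0)$. Since $\bar A$ is simple, the quotient of $\widehat A$ by any non-zero ideal is an $L_c$-module. So every non-zero ideal contains $\cS_1$. As $\cS_1\cdot\cS_1\neq0$, the VOA $\widehat A$ is almost simple.

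Finally, suppose that $B=\Psi(A)$ with $A$ as in the first paragraph. The unit of adjunction $A\to\widehat A$ is an injective algebra map whose cokernel is an $L_c$-module. It is an isomorphism by \eqref{eq:sat}. So $B\mapsto\widehat A$ is inverse to $\Psi$.
\end{proof}

Write $G_{b_1,b_2}$ for the subgroup of $G$ preserving both $b_1$ and $b_2$. We are ready for the classification.

\begin{Theorem}\label{thm:main}
Let $p,q\geq2$ be coprime and let $c=c_{p,q}$.
\begin{enumerate}
\item For each pair of proper subspaces $b_1,b_2\subsetneq\CC^2$, there is an almost simple VOA $W(b_1,b_2)$ in $\Ind(\cO_c^0)$ which contains $W_{p,q}$ and has automorphism group $G_{b_1,b_2}$. Moreover, $W(0,0)\cong W_{p,q}$, and $W(b_1,b_2)\cong V_{\sqrt{2pq}\ZZ}$ if $b_1$ and $b_2$ are distinct lines.
\item Up to isomorphism, the almost simple VOAs in $\Ind(\cO_c^0)$ containing $V_c$ are exactly the orbifolds $W(b_1,b_2)^H$, where $H$ is a closed reductive subgroup of $G_{b_1,b_2}$. Two of them are isomorphic if and only if their triples $(H,b_1,b_2)$ are conjugate under $G$.
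\item $\Aut\big(W(b_1,b_2)^H\big)\cong\big(N_G(H)\cap G_{b_1,b_2}\big)/H$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:lift}, we may work with admissible algebras. By Proposition \ref{prop:unique}, the isomorphisms between two of them are the $G$-algebra isomorphisms $\CC[G/H]\to\CC[G/H']$ that match the submodules $\cJ_i$. These correspond to the cosets $gH$ with $gHg^{-1}=H'$ and $gb_i=b_i'$. So an admissible algebra is determined by its type, and its automorphism group is the group in (3). It remains to realize each type in the way stated.

The VOA $W_{p,q}$ is almost simple by \cite[Theorem 4.6]{MS2}, and it lies in $\Ind(\cO_c^0)$ by (F5). Its image in $\bC$ is semisimple, so $B=R$ and $b_1=b_2=0$. The multiplicities in \eqref{eq:W} force $H=1$.

Next consider $A=V_{\sqrt{2pq}\ZZ}$, with the conformal vector of $W_{p,q}$. It is simple, and it lies in $\Ind(\cO_c^0)$ by (F2) and (F5). It contains $W_{p,q}$, so $H=1$. Its weight one space is spanned by the Heisenberg generator $a$. Thus $A$ has a composition factor of lowest weight $1$. By (F2) and \eqref{eq:Kac}, this factor is $\Phi(L(p-2,q-2))$ in $\bC$. So $B=\Psi(A)$ has the subquotient $\cZ\otimes L(p-2,q-2)$. Since $k(p-2,q-2)=-2q+2p$, we get $B_{11}\neq0$. By Lemma \ref{lem:J}, both $b_1$ and $b_2$ are lines.

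These lines are distinct. Indeed, $L_1a$ is a non-zero multiple of $\mathbf1$, so each automorphism of $A$ fixes $a$ and acts by a scalar on each Fock summand. Thus $\Aut(A)$ is abelian, whereas the stabilizer of one line is not.

The subalgebras $B^{(1)}$ and $B^{(2)}$ of $B$ are admissible, of types $(1,b_1,0)$ and $(1,0,b_2)$. Now let $b_1'$ and $b_2'$ be any two lines, possibly equal. Since $G$ is transitive on lines, we can twist the embeddings of $R$ into $B^{(1)}$ and $B^{(2)}$ by automorphisms so that their invariants become $b_1'$ and $b_2'$.

The weights of $B^{(1)}$ have $k\in2q\ZZ$, and those of $B^{(2)}$ have $k\in2p\ZZ$. By Proposition \ref{prop:grading}(3) and \eqref{eq:beta}, the double braiding of $B^{(1)}$ with $B^{(2)}$ is trivial. So $B^{(1)}\otimes_RB^{(2)}$ is a commutative algebra with trivial twist. It is non-zero, because it has $R$ as a graded component. Its quotient by a maximal ideal is admissible and contains the simple algebras $B^{(1)}$ and $B^{(2)}$. The socle of this quotient contains $\CC[G]$, and so equals it by \eqref{eq:GH}. Its invariants are proper subspaces containing $b_1'$ and $b_2'$. Hence it has type $(1,b_1',b_2')$.

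We have realized all types $(1,b_1,b_2)$. Let $W(b_1,b_2)$ be the corresponding VOA. The inclusion $R\subseteq B$ shows that it contains $W_{p,q}$, and this proves (1).

Finally, let $B=\Psi(W(b_1,b_2))$ and let $H\subseteq G_{b_1,b_2}$ be reductive. The algebra $B^H$ is prime, and its socle $R^H$ corresponds to $\CC[G/H]$, which is $G$-simple. So $B^H$ is admissible. By Lemma \ref{lem:J}, its invariants are the $\cJ_i^H$, so it has type $(H,b_1,b_2)$. By Proposition \ref{prop:functor}(2), $\Psi(W(b_1,b_2)^H)=B^H$. It now follows from \eqref{eq:sat} that $W(b_1,b_2)^H$ is the VOA corresponding to $B^H$.
\end{proof}

\begin{Corollary}\label{cor:ss}
Let $A$ be an almost simple VOA of central charge $c_{p,q}$ with $A\cong V_c\oplus J$ as a Virasoro module, where $J$ is any direct sum of simple modules $\cL_{r,s}$. Then $A\cong W_{p,q}^H$ for a reductive subgroup $H\subseteq\mathrm{PSL}_2(\CC)$, unique up to conjugacy, and $\Aut(A)\cong N_G(H)/H$.
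\end{Corollary}

\begin{proof}
Since $A$ is not an $L_c$-module, its vacuum generates $V_c$. By (F5), $A$ lies in $\Ind(\cO_c^0)$. Its image in $\bC$ is semisimple, so $b_1=b_2=0$.
\end{proof}

\begin{Remark}
If $(b_1,b_2)\neq(0,0)$, then $H$ is a finite cyclic group or a torus. So the list consists of the reductive orbifolds of $W_{p,q}$ and four further series. One series comprises the lattice algebras $V_{n\sqrt{2pq}\ZZ}$ and the Heisenberg algebra. Every algebra on the list is a subalgebra of $V_{\sqrt{2pq}\ZZ}$ or of $W(b,b)$, where $b$ is a line. The latter is $C_2$-cofinite, since it is a finite-length module for the $C_2$-cofinite algebra $W_{p,q}$ \cite{Bu,Hu}.
\end{Remark}

\section{Vertex operator algebras with the character of $W_{p,q}$}\label{sec:char}

In this section we make no assumption about the Virasoro module structure.

\begin{Lemma}\label{lem:char}
Let $A$ be a VOA of central charge $c_{p,q}$ with $\dim A_n=\dim(W_{p,q})_n$ for all $n$. Then $A$ has the decomposition \eqref{eq:W}.
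\end{Lemma}

\begin{proof}
The characters of simple modules are unitriangular. So $A$ and its contragredient $A'$ have the same composition factors as $W_{p,q}$. In particular, $A$ is not an $L_c$-module, so $V_c\subseteq A$. By (F1), any highest weight subquotient of $A$ or $A'$ with simple quotient $\cS_n$ is itself simple.

The surjection $A'\to V_c'$ is bijective in weights below $(2p-1)(2q-1)$. Let $M\subseteq A'$ be generated by the vectors of weight at most $(p-1)(q-1)$. Then $M$ maps onto $V_c'$. The vector of weight zero generates $\cL_{1,1}$, since its two singular descendants vanish in $V_c'$. The quotient $M/\cL_{1,1}$ is a highest weight module with simple quotient $\cS_1$, so it is simple. Hence $M\cong V_c'$, and therefore $A=V_c\oplus N$ for some submodule $N$.

The lowest weight spaces of $N$ and of $N'$ generate semisimple submodules. Dualizing the second gives a projection of $N$ onto the first, which therefore splits off. Repeating this argument shows that $N$ is semisimple.
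\end{proof}

\begin{Theorem}\label{thm:char}
Up to isomorphism, exactly two prime VOAs have the central charge and the graded dimension of $W_{p,q}$. One is $W_{p,q}$. The other has automorphism group $\mathrm{PSL}_2(\CC)\times\CC^\times$, and it is neither almost simple nor $C_2$-cofinite.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:char}, we must classify the prime VOA structures on \eqref{eq:W}. By \cite[Theorem 4.2 and the proof of Theorem 4.6]{MS2}, VOA structures on \eqref{eq:W} correspond to commutative $G$-algebras $\sR$ that are isomorphic to $\CC[G]$ as $G$-modules. This correspondence respects isomorphisms. As in Section \ref{sec:class}, the VOA is prime exactly when $\sR$ is a domain.

Let $\sR$ be such a domain, and let $N\subset G$ be a maximal unipotent subgroup. Then $\mathsf C=\sR^N=\bigoplus_n\mathsf C_n$ is a graded domain with $\dim\mathsf C_n=2n+1$. The subalgebra generated by $\mathsf C_1$ is the homogeneous coordinate ring of an irreducible subvariety of $\mathbb P^2$ that lies on no line. This subvariety lies on a conic, because $\dim\mathsf C_2=5$. So it is a smooth conic. The coordinate ring of a conic has Hilbert function $2n+1$, and hence it is all of $\mathsf C$.

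Consequently $\sR$ is generated by its isotypic component of highest weight $2$. The variety $X=\operatorname{Spec}\sR$ is irreducible. It has dimension at most $3$, since the multiplicities give $\sR$ at most cubic growth. It has a unique closed orbit, since $\sR^G=\CC$.

If some stabilizer is finite, the corresponding orbit is dense. Then $\sR\subseteq\CC[G]$, and equality holds by comparing multiplicities. This case gives $W_{p,q}$.

Suppose instead that all orbits have dimension at most $2$. An orbit whose stabilizer has a maximal torus as identity component is closed \cite{PV} and two-dimensional. It would lie in the closure of every orbit, and so would equal $X$. This contradicts the multiplicities. Therefore every stabilizer contains a conjugate of $N$.

It follows that $\sR$ embeds in a product of copies of $\CC[G/N]=\bigoplus_nV_{2n}$, where $V_{2n}$ is the simple $G$-module of highest weight $2n$. So the isotypic decomposition of $\sR$ is an algebra grading, and
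\[
\sR\cong\bigoplus_{n\geq0}V_{2n}\otimes\mathsf C_n\subseteq\CC[G/N]\otimes\mathsf C .
\]
Conversely, this algebra is a domain with the required multiplicities. It is the horospherical contraction of $\CC[G]$ in the sense of Popov \cite{Po}. Its $G$-automorphisms are the graded automorphisms of $\mathsf C$, which form the group $\mathrm{PSL}_2(\CC)\times\CC^\times$.

This algebra is not $G$-simple, so the corresponding VOA is not almost simple, by Lemma \ref{lem:lift}. The VOA also has $V_c$ as a quotient, so it is not $C_2$-cofinite.
\end{proof}

Primeness cannot be omitted from Theorem \ref{thm:char}. For example, one can make $\bigoplus_{n\geq2}(2n-1)\cdot\cS_n$ an ideal with zero square.

\section{Conclusion and outlook}

The uniqueness theorem of \cite{MS2} is one case of a classification by triples $(H,b_1,b_2)$, and it remains true when the Virasoro decomposition is replaced by the character. Two questions are left open.

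The first is whether every almost simple VOA in $\Ind(\cO_c)$ containing $V_c$ already lies in $\Ind(\cO_c^0)$. If so, Theorem \ref{thm:main} holds for all of $\Ind(\cO_c)$. We expect this, but we have not proved it. The hypothesis enters through the exactness of $\Psi$ in Proposition \ref{prop:functor}(3). Theorem \ref{thm:socle} shows that a counterexample would still have a socle made of the modules $\cS_n$.

The second concerns the algebra $W(b,b)$. Our construction gives no free field realization of it. It would be useful to find one, together with generators and operator product expansions, and to determine its simple modules.

\end{document}
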